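# A direct proof of existence and uniqueness for nonlinear third-order partial differential equations in a complex sector

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short proof of the theorem of Costin and Tanveer on the initial value problem for

$$f_t-f_{yyy}=\sum_{j=0}^{3}b_j(y,t;f)\,f^{(j)}+r(y,t),$$

with data that are analytic and decay algebraically in a sector of the complex $y$-plane. The linear flow is written as an average of translates of the data against the Airy function. Each translation moves points away from the boundary of the domain, so Cauchy's inequality controls all three derivatives. A contraction in a weighted supremum norm then yields existence, uniqueness and the rate of decay. No Borel or Laplace transform is used. The solution is obtained in a sector of the same opening as that of the data, and it is unique among bounded solutions.

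## 1 Introduction

An evolution equation with more derivatives in space than in time lies outside the scope of the Cauchy–Kowalewski theorem, however regular its data. Already for $f_t=f_{yyy}$ with $f(y,0)=1/y$, the Taylor series in $t$ diverges for every $t\neq0$. Nonlinear equations of this type, posed in a sector with a condition at infinity, describe the neighborhood of complex singularities in Hele-Shaw flow [10].

Costin and Tanveer [1] proved that a class of such equations has a unique analytic, decaying solution for large $|y|$. Their proof takes place in the Borel plane. It bounds the inverse Laplace transforms of all the coefficients, builds a convolution Banach algebra and a second class of singular multipliers, and estimates a series of convolution powers term by term. The rate of decay comes from a further analysis at the origin, after which the solution is transformed back. Their extension to systems in several variables [2] follows the same plan. We know of no proof along other lines.

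A more direct strategy is to invert the linear part and estimate its kernel, as Sammartino and Caflisch [3] did for the Prandtl equations. This strategy is set aside in [1, 2] because the unknown enters the coefficient of the highest derivative. We show that it succeeds with a suitable contour and weight. The solution of $u_t=u_{yyy}$ at $y$ is an average of the initial values at points that are farther from the boundary than $y$ by at least a multiple of $t^{1/3}$. This gives the smoothing estimates of a parabolic equation. The nonlinear terms are then handled by pointwise multiplication.

The ingredients have a history. Ichinobe [4, 5] represented solutions of the linear equation by Airy integrals along three complex rays and studied deformations of the path. Weighting an analytic function by the distance to the boundary goes back to Nagumo [6]; see also Walter [7]. That a suitable change of norm lets Duhamel's integral recover the full order of a parabolic operator is the principle of Da Prato and Grisvard [8]. Our contribution is to combine these ideas, by moving the common vertex of the three rays into the domain and choosing the norm (12). No theorem from these papers is used. Apart from elementary analysis, we need only four textbook properties of the Airy function, stated in Section 3.

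## 2 Problem Statement and Main Result

Fix $T>0$ and $0<\phi<\pi/6$, and write

$$D_\rho=\{y:\ |y|>\rho,\ |\arg y|<\pi/2+\phi\}.$$

With $f^{(j)}=\partial_y^jf$, the problem is

$$f_t-f_{yyy}=B(f)+r(y,t),\qquad f(y,0)=f_I(y),\tag{1}$$

where

$$B(f)=\sum_{j=0}^3b_j(y,t;f)\,f^{(j)},\qquad b_j(y,t;v)=\sum_{k=0}^\infty b_{j,k}(y,t)\,v^k.\tag{2}$$

A *solution* is a continuous function, analytic in $y$ and differentiable in $t\in[0,T]$, for which the series converge and (1) holds.

**Condition 1** *There are constants $\rho_0\ge1$, $\alpha\ge0$ and $A,\beta,\epsilon>0$ such that $f_I$, $r$ and the $b_{j,k}$ are continuous in $D_{\rho_0}\times[0,T]$, analytic in $y$, and satisfy there*

$$|f_I|\le A|y|^{-\alpha},\qquad |r|\le A|y|^{-\alpha},\qquad |b_{j,k}|\le A|y|^{-\epsilon-k\beta}.\tag{3}$$

**Theorem 2** *Assume Condition 1.*

*(i) There are $\tilde\rho$ and $M$ such that (1) has a solution in $D_{\tilde\rho}\times[0,T]$ with $|f(y,t)|\le M|y|^{-\alpha}$.*

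*(ii) Let $\rho\ge\rho_0$. Two solutions in $D_\rho\times[0,T]$ coincide if both are bounded in $\{\Re y>\rho'\}\times[0,T]$ for some $\rho'\geq\rho$.*

The hypotheses of [1] give Condition 1 for every $T$ and every $\phi\in(0,\pi/6)$, with $\alpha=\alpha_r\ge1$ and $\epsilon=\min_j\alpha_j$. (Continuity in $t$ is tacit there; see Comment 1.) Part (i) then provides a solution that is $O(y^{-\alpha_r})$, and part (ii) shows that it is the only one that is $O(y^{-1})$. Thus Theorem 2 contains the main theorem of [1].

## 3 Airy Kernel and Equivalent Integral Equation

Since $\phi<\pi/6$, we can fix $\theta$ with

$$\pi/3<\theta<\pi/2-\phi.$$

Let $\Lambda$ be the closed convex cone $\{|\arg s|\le\theta\}\cup\{0\}$. The arguments of $y\in D_\rho$ and of a nonzero $s\in\Lambda$ differ by less than $\pi/2+\phi+\theta<\pi$. Therefore $\arg(y+s)$ lies between them, and with $\kappa=\cos(\phi+\theta)>0$ we have

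$$|y+s|\ge\kappa|y|,\qquad D_\rho+\Lambda\subset D_{\kappa\rho}.\tag{4}$$

**Definition 3** *A nonempty open set $\Omega\subset D_{\rho_0}$ is admissible if $\Omega+\Lambda\subset\Omega$. For $y\in\Omega$ and $0\le t\le T$, put*

$$d=d(y)=\min\{1,\operatorname{dist}(y,\partial\Omega)\},\qquad \tau=(3t)^{1/3},\qquad \delta=d+\tau.$$

*Let $\mathcal H$ be the class of continuous functions on $\Omega\times[0,T]$ that are analytic in $y$ and bounded on $\{d\ge\eta\}\times[0,T]$ for each $\eta>0$.*

The sets $D_\rho+\Lambda$ with $\kappa\rho\ge\rho_0$ are admissible, and so are the half-planes $\Re y>R$ with $R\ge\rho_0$. From now on $\Omega$ is admissible. The constants $C$, $C_0$, $c$ depend only on $\phi,\theta,T,\alpha$, and never on $\Omega$. Note that $d\le\delta\le C$, and that $\mathcal H$ is closed under $\partial_y$ by Cauchy's formula.

Because $2\sin\theta>1$, the closed unit disk about any $s\in2+\Lambda$ lies in $\Lambda$. Multiply this disk by $\tau$ and add the open disk of radius $d$ about $y$. We obtain

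$$\{z:\ |z-(y+\tau s)|<\delta\}\subset\Omega\qquad(y\in\Omega,\ s\in2+\Lambda).\tag{5}$$

The Airy function is entire. With $\omega=e^{2\pi i/3}$, it satisfies [9, §§9.2, 9.7, 9.10]

$$\mathrm{Ai}''(z)=z\,\mathrm{Ai}(z),\qquad \sum_{m=-1}^1\omega^{m}\mathrm{Ai}(\omega^{m}z)=0,\qquad\int_0^\infty\mathrm{Ai}(z)\,dz=\frac13,$$

and $\mathrm{Ai}$, $\mathrm{Ai}'$ are $O(e^{-|z|})$ in every closed subsector of $|\arg z|<\pi/3$. For $m=-1,0,1$, set

$$K_m(s)=\omega^{-m}\mathrm{Ai}(\omega^{-m}s),\qquad \Gamma_m=2+e^{im\theta}[0,\infty)\subset2+\Lambda.$$

Since $|m\theta-2\pi m/3|<\pi/3$, both $K_m$ and $K_m'$ decay exponentially along $\Gamma_m$. Moreover,

$$K_m''=sK_m,\qquad\sum_mK_m\equiv0,\qquad\sum_m\int_{\Gamma_m}K_m\,ds=1.\tag{6}$$

For the last identity, Cauchy's theorem deforms $\Gamma_m$ into the segment from $2$ to $0$ followed by the ray $\omega^m[0,\infty)$. The three segments cancel, and each ray contributes $1/3$.

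For a function $h\in\mathcal H$ independent of $t$, define

$$S(t)h(y)=\sum_{m=-1}^1\int_{\Gamma_m}K_m(s)\,h(y+\tau s)\,ds.\tag{7}$$

**Lemma 4** *Let $u_0,g\in\mathcal H$, with $u_0$ independent of $t$. The problem $u_t-u_{yyy}=g$, $u(\cdot,0)=u_0$ has exactly one solution in $\mathcal H$, namely*

$$u(\cdot,t)=S(t)u_0+\int_0^tS(t-t')\,g(\cdot,t')\,dt'.\tag{8}$$

PROOF. By (5), $d(y+\tau s)\ge d(y)$. Hence $h$ and each of its derivatives are bounded at the points occurring in (7), locally uniformly in $y$. Dominated convergence shows that $S(t)h$ and the right side of (8) belong to $\mathcal H$, and that $S(t)$ commutes with $\partial_y$. It also justifies the differentiations below. By (6), $S(0)h=h$.

For $t>0$ we have $d\tau/dt=\tau^{-2}$. Using $sK_m=K_m''$ and integrating by parts twice,

$$\partial_tS(t)h=\tau^{-2}\sum_m\int_{\Gamma_m}K_m''(s)\,h'(y+\tau s)\,ds=S(t)h'''.$$

The boundary terms at $s=2$ cancel because $\sum K_m=\sum K_m'=0$. The right side is continuous at $t=0$, so the identity holds there as well. Differentiating (8) now gives $u_t=u_{yyy}+g$.

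If $v$ is the difference of two solutions in $\mathcal H$, then $v_t=v_{yyy}\in\mathcal H$, and

$$\partial_{t'}\big[S(t-t')v(\cdot,t')\big]=S(t-t')(v_t-v_{yyy})(\cdot,t')=0.$$

Thus $v(\cdot,t)=S(t)v(\cdot,0)=0$. □

Consequently, if $f$ and $B(f)$ belong to $\mathcal H$, then $f$ solves (1) in $\Omega\times[0,T]$ if and only if

$$f=\mathcal Nf,\qquad \mathcal Nf(\cdot,t):=S(t)f_I+\int_0^tS(t-t')\,\big[B(f)+r\big](\cdot,t')\,dt'.\tag{9}$$

**Comment 1:** Continuity of the data in $t$ serves only to make the solution classical. If $r$ and the $b_{j,k}$ are merely measurable in $t$, read (1) in its time-integrated form and allow $g$ to be measurable in $t$. Then (8) is verified by Fubini's theorem instead of differentiation, and the rest of the argument is unchanged.

The next lemma expresses the smoothing effect of $S(t)$.

**Lemma 5** *Let $w$ be positive and nonincreasing on $(0,\infty)$, and let $h$ be analytic in $\Omega$ with*

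$$|h(y)|\le|y|^{-\alpha}w(d(y)).\tag{10}$$

*Then, for $0\le j\le3$,*

$$|\partial_y^jS(t)h(y)|\le C|y|^{-\alpha}\,\delta^{-j}\,w(c\delta).\tag{11}$$

PROOF. Let $s\in\Gamma_m$ and $|z-(y+\tau s)|\le\delta/2$. By (5), $d(z)\ge\min\{1,\delta/2\}\ge c\delta$. The disk in (5) does not contain $0$, so $|z|\ge|y+\tau s|/2\ge\kappa|y|/2$ by (4). Cauchy's inequality gives

$$|h^{(j)}(y+\tau s)|\le j!\,(2/\delta)^j\,(\kappa|y|/2)^{-\alpha}\,w(c\delta).$$

Integrate this against $|K_m(s)|\,|ds|$ and sum over $m$. □

## 4 Solution to the Integral Equation

We use one norm for right-hand sides and one for solutions.

**Definition 6** *With suprema taken over $\Omega\times[0,T]$, let*

$$\|g\|=\sup|y|^\alpha\,d\,\delta^2\,|g|,\qquad [u]=\sup|y|^\alpha|u|+\sum_{j=0}^3\|u^{(j)}\|,\tag{12}$$

*and let $\mathcal A=\{u\in\mathcal H:[u]<\infty\}$.*

Since $|y|\ge1$ in $\Omega$, we have $\sup|u|\le[u]$. Uniform limits preserve analyticity, and the $y$-derivatives converge with them, so $\mathcal A$ is a Banach space.

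**Lemma 7** *The function $u$ in (8) satisfies*

$$[u]\le C_0\big(\sup|y|^\alpha|u_0|+\|g\|\big).\tag{13}$$

PROOF. By linearity we can treat the two terms of (8) separately.

Suppose $|u_0|\le|y|^{-\alpha}$. Lemma 5 with $w=1$ gives $|\partial_y^jS(t)u_0|\le C|y|^{-\alpha}\delta^{-j}$. As $d\,\delta^{2-j}\le\delta^{3-j}\le C$ for $j\le3$, we get $[S(t)u_0]\le C$.

Now suppose $u_0=0$ and $\|g\|\le1$. Fix $(y,t)$, and for $0\le t'\le t$ put

$$\tau'=(3t')^{1/3},\qquad\sigma=(3(t-t'))^{1/3}.$$

The function $g(\cdot,t')$ satisfies (10) with $w(x)=x^{-1}(x+\tau')^{-2}$. Since $\sigma+\tau'\ge\tau$, Lemma 5 gives

$$|\partial_y^jS(t-t')g(\cdot,t')|\le\frac{C|y|^{-\alpha}}{(d+\sigma)^{j+1}(d+\sigma+\tau')^2}\le\frac{C|y|^{-\alpha}}{(d+\sigma)^{j+1}\,\delta^2},$$

where $\delta=d+\tau$ is evaluated at $(y,t)$. Integrating in $t'$, with $|dt'|=\sigma^2\,d\sigma$, we find

$$|y|^\alpha\,\delta^2\,|u^{(j)}(y,t)|\le C\int_0^\tau\frac{\sigma^2\,d\sigma}{(d+\sigma)^{j+1}}.\tag{14}$$

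For $j=0$ the integral is at most $\tau^2\le\delta^2$, so $|y|^\alpha|u|\le C$. For every $j\le3$ we have $(d+\sigma)^{3-j}\le C$, so the integral is at most

$$C\int_0^\infty\frac{d\sigma}{(d+\sigma)^2}=\frac Cd.$$

Hence $\|u^{(j)}\|\le C$. □

**Comment 2:** The case $j=3$ of (14) is what controls the quasilinear term. Without the factor $d$ in (12), the integral would be $\int_0^\tau\sigma^2(d+\sigma)^{-3}d\sigma$, which grows logarithmically near the boundary. The factor $\delta^2$ accommodates initial data whose derivatives are unbounded at the edges of the sector. This is why no angle is lost.

**Lemma 8** *For each $M>0$ there is $R_M$, independent of $\Omega$, with the following property. If $|y|\ge R_M$ throughout $\Omega$, and $f,\tilde f\in\mathcal A$ satisfy $[f],[\tilde f]\le M$, then $B(f)\in\mathcal H$, $\mathcal Nf\in\mathcal A$, and*

$$[\mathcal Nf-\mathcal N\tilde f]\le\tfrac12[f-\tilde f].\tag{15}$$

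PROOF. Take $R\ge1$ with $R^\beta\ge2M$, and suppose $|y|\ge R$ in $\Omega$. For $|v|\le M$, the series in (2) converges uniformly by (3), and

$$|b_j(y,t;v)|\le AR^{-\epsilon}\sum_{k\ge0}2^{-k}=2AR^{-\epsilon},\qquad|\partial_vb_j(y,t;v)|\le AR^{-\epsilon}\sum_{k\ge1}k\,2^{1-k}=4AR^{-\epsilon}.$$

In particular $B(f)\in\mathcal H$. Suppressing the arguments $y,t$, write

$$B(f)-B(\tilde f)=\sum_{j=0}^3b_j(f)\,(f-\tilde f)^{(j)}+\sum_{j=0}^3\big(b_j(f)-b_j(\tilde f)\big)\,\tilde f^{(j)}.$$

Because $\sup|f-\tilde f|\le[f-\tilde f]$ and $\sum_j\|\tilde f^{(j)}\|\le M$, it follows that

$$\|B(f)-B(\tilde f)\|\le4A(1+M)R^{-\epsilon}\,[f-\tilde f].$$

Taking $\tilde f=0$ shows that $\|B(f)\|$ is finite. Also $\|r\|\le CA$, so $\mathcal Nf\in\mathcal A$ by Lemma 7. The same lemma gives (15) once $R=R_M$ is so large that $4C_0A(1+M)R^{-\epsilon}\le1/2$. □

**Proof of Theorem 2.** (i) Since $B(0)=0$, Lemma 7 and (3) give

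$$[\mathcal N0]\le C_0(A+\|r\|)\le M/2$$

for some $M$ independent of $\Omega$. Choose $\tilde\rho$ with $\kappa\tilde\rho\ge\max\{\rho_0,R_M\}$, and let $\Omega=D_{\tilde\rho}+\Lambda$. By (4), this set is admissible and Lemma 8 applies to it. For $[f]\le M$ we get

$$[\mathcal Nf]\le[\mathcal N0]+\tfrac12[f]\le M.$$

So $\mathcal N$ is a contraction of the closed ball of radius $M$ in $\mathcal A$. By (9), its fixed point solves (1) in $\Omega\times[0,T]$, which contains $D_{\tilde\rho}\times[0,T]$. The bound $[f]\le M$ includes $|f|\le M|y|^{-\alpha}$.

(ii) Let $f_1,f_2$ be the two solutions. Condition 1 remains true with $\alpha=0$, and we use the norms (12) with this value. Let $\Omega=\{\Re y>R\}$ with $R\ge\rho'+2$. By Cauchy's inequality on unit disks, $f_1$, $f_2$ and their first three $y$-derivatives are bounded in $\Omega\times[0,T]$, independently of $R$. Hence $[f_1],[f_2]\le M$ for some $M$ independent of $R$.

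Now take $R\ge R_M$ as well. By (9), both functions are fixed points of $\mathcal N$, so (15) forces $f_1=f_2$ in $\Omega\times[0,T]$. Since $D_\rho$ is connected, the identity theorem gives equality in $D_\rho\times[0,T]$. □

## 5 Example

The first application in [1] is the Hele-Shaw inner problem

$$H_t=H^3H_{xxx},\qquad H(x,0)=x^\gamma,\qquad0<\gamma<1.$$

The substitution used there, $y=x^{1-\gamma}/(1-\gamma)$ and $H=x^\gamma(1+f/y)$, turns it into

$$f_t=\Big(1+\frac fy\Big)^3\Big(f_{yyy}+\frac{a_2}{y}f_{yy}+\frac{a_1}{y^2}f_y+\frac{a_0}{y^3}f+\frac{a}{y^2}\Big),\qquad f(y,0)=0,$$

with constants depending only on $\gamma$. This has the form (1), with $r=a/y^2$ and $b_{j,k}=O(|y|^{-\max\{1,k\}})$. Condition 1 therefore holds with $\alpha=2$ and $\beta=\epsilon=1/2$, and Theorem 2 with $T=1$ gives a solution $f=O(y^{-2})$.

For $0<\lambda\le1$, the function $\lambda^{-1}f(\lambda y,\lambda^3t)$ is also a bounded solution for large $|y|$. By uniqueness,

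$$f(y,t)=t^{1/3}f(yt^{-1/3},1)\qquad(y\in D_{\tilde\rho},\ 0<t\le1).$$

This recovers the conclusion of [1] that the solution is self-similar. The far-field requirement $f=O(y^{-2})$ imposed there can be relaxed to boundedness of $f$.

## 6 Conclusion

The sectorial existence and uniqueness theorem of [1] follows from the Airy representation (7), Cauchy's inequality and the elementary integral (14). The restriction $\phi<\pi/6$ enters only through the choice of $\theta$. The kernels decay when $\theta>\pi/3$, and the sector is stable under the corresponding translations when $\theta<\pi/2-\phi$. We have not addressed the Borel summability of formal solutions proved in [2], or the case-specific estimates of $\tilde\rho$ in terms of $T$ given in [1].
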